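# Convergence sets of formal power series: a characterization, and the solution of the union problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma proved that a countable union of pluripolar hulls of compact pluripolar sets in $\mathbb P^n$ is the convergence set of a divergent power series. We replace this sufficient condition by a necessary and sufficient one, valid in every dimension, and deduce two extensions of their theorem. We also answer their question on unions: for every $n\ge2$, the union of two disjoint compact convergence sets need not be a convergence set. Finally, we show that an increasing union of projective hulls of compact pluripolar sets need not be a convergence set.

## 1. Introduction

Let $f=\sum_d P_d$ be a formal power series in $z_0,\dots,z_n$, with $P_d$ homogeneous of degree $d$. Let $\operatorname{Conv}(f)$ be the set of $[z]\in\mathbb P^n$ for which $\sum P_d(z)t^d$ has positive radius of convergence. A *convergence set* is a set $\operatorname{Conv}(f)\neq\mathbb P^n$. By Hartogs' theorem, the last condition says exactly that $f$ diverges.

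Let $\omega=dd^c\log|z|$ be the Fubini–Study form, and let $\mathcal P$ be the set of continuous real-valued $\omega$-plurisubharmonic ($\omega$-psh) functions on $\mathbb P^n$. For $P$ homogeneous of degree $d\ge1$ put
$$\ell_P([z])=\tfrac1d\log|P(z)|-\log|z|.$$
The *projective hull* $\hat K$ of a compact set $K$ consists of the points $x$ for which there is a constant $C$ with $\ell_P(x)\le C+\sup_K\ell_P$ for all $P$. The *pluripolar hull* $E^*$ of a set $E$ consists of the points $x$ such that every $\omega$-psh function equal to $-\infty$ on $E$ equals $-\infty$ at $x$.

### Previous results

For $n=1$, the convergence sets are exactly the polar $F_\sigma$ sets (Lelong [L], Sathaye [S]). In every dimension they are pluripolar (Levenberg–Molzon [LM]). The work of Ma and Neelon [MN] gives the necessary condition

$$E=\bigcup_j\hat K_j\quad\text{for some increasing sequence of compact sets }K_j. \tag{N}$$

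They also showed that the following are convergence sets:

- the projective hull of one compact pluripolar set;
- a countable union of closed complete pluripolar sets;
- an increasing union of compact pluripolar sets $K_j=\hat K_j$, under an extra condition that holds when the union is $G_\delta$ (see [CM, 5.2 and 5.3]).

The main theorem of Chen and Ma [CM] states that **$\bigcup_jK_j^*$ is a convergence set for any compact pluripolar sets $K_j$.** They also treated subsets of the graph of a transcendental entire function. They left open whether a countable union of convergence sets is always a convergence set. I know of no later characterization for $n\geq2$ and no later answer to this question, although I could not search the literature.

### New results

For $x\in\mathbb P^n$ and a Borel probability measure $\mu$ on $\mathbb P^n$, put
$$c(x,\mu)=\sup_{\varphi\in\mathcal P}\Big(\varphi(x)-\int\varphi\,d\mu\Big)\in[0,\infty],\qquad J_x=\{\mu: c(x,\mu)<\infty\}.$$
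The elements of $J_x$ are the *projective Jensen measures* for $x$.

**Theorem A.** *For $E\subsetneq\mathbb P^n$ the following are equivalent.*

1. *$E$ is a convergence set.*
2. *$E$ is the union of compact sets $K_1\subset K_2\subset\cdots$ such that*
$$\sum_j\mu(\mathbb P^n\setminus K_j)=\infty\qquad\text{for all }x\notin E,\ \mu\in J_x .$$
3. *There is a lower semicontinuous $Q:\mathbb P^n\to[0,\infty]$, finite on $E$, with $\int Q\,d\mu=\infty$ for all $x\notin E$ and $\mu\in J_x$.*

The Chen–Ma theorem is the extreme case in which every term of the series in (2) equals $1$. Theorem A has two consequences whose statements do not involve measures.

**Theorem B.**

1. *Let $E_1,E_2,\dots$ be convergence sets and $E=\bigcup E_j$. If each point outside $E$ lies in at most one of the hulls $E_j^*$, then $E$ is a convergence set. In particular, $E_0\cup\bigcup_jK_j^*$ is a convergence set for every convergence set $E_0$ and all compact pluripolar sets $K_j$.*
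2. *Let $E\subsetneq\mathbb P^n$ be a relative $G_\delta$ subset of $E^*$. This holds, for example, if $E=E^*$, or if $E$ is closed or $G_\delta$. Then $E$ is a convergence set if and only if it satisfies* (N).

**Theorem C.** *Let $n\ge2$.*

1. *There are disjoint compact convergence sets $K_+,K_-\subset\mathbb C^n\subset\mathbb P^n$, with $\hat K_\pm=K_\pm$, whose union is not a convergence set.*
2. *There are compact pluripolar sets $K_1\subset K_2\subset\cdots$ such that every $\hat K_j$ is a convergence set but $\bigcup\hat K_j$ is not.*

Part (1) answers the question of Chen and Ma. It also shows that "at most one" cannot be replaced by "at most two" in Theorem B(1). Part (2) shows that (N) is not sufficient, so the $G_\delta$ hypothesis in Theorem B(2) cannot be dropped. By the Lelong–Sathaye theorem, neither phenomenon occurs for $n=1$.

**Sources of ideas.** Jensen measures for projective hulls appear in Harvey–Lawson [HL]. Lemma 2 is a variant of Edwards' duality theorem [E]. Lemma 4 uses a standard extension technique (compare [R], [CGZ]). Limits of towers of algebraic curves were used for other purposes by Wermer [W] and by Fornæss–Sibony–Wold [FSW].

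## 2. Envelopes and duality

The set $\mathcal P$ is convex, contains the constants, and is stable under finite maxima and addition of constants. We use two standard facts.

- **(F1)** Every $\omega$-psh function on $\mathbb P^n$ is the limit of a decreasing sequence in $\mathcal P$ [GZ, Theorem 8.1].
- **(F2)** Every $\varphi\in\mathcal P$ is the pointwise supremum of the functions $\ell_P$ with $\ell_P\le\varphi$ (Siciak; see [K, Theorem 5.1.6] and [CM, Lemma 3.2]).

An *envelope* is a function $U=\sup_{\varphi\in\mathcal F}\varphi$, where $\mathcal F$ is a nonempty family of nonnegative members of $\mathcal P$. It is lower semicontinuous, and
$$U(x)\le c(x,\mu)+\int U\,d\mu. \tag{2.1}$$
The following lemma is essentially known [S, MN].

**Lemma 1.** *A set $E\subsetneq\mathbb P^n$ is a convergence set if and only if $E=\{U<\infty\}$ for some envelope $U$.*

*Proof.* By the root test, $\operatorname{Conv}(\sum P_d)$ is the set where $\sup_{d\ge1}\max(\ell_{P_d},0)$ is finite.

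Conversely, let $U$ be an envelope. By (F2), for each rational $r$ the set $\{U>r\}$ is the union of the open sets $\{\ell_P>r\}$ with $\ell_P\le U$. Taking countable subcovers gives a sequence of homogeneous polynomials $R_j$ with $U=\sup_j\ell_{R_j}$. Since $\ell_{R^m}=\ell_R$, we may assume that their degrees increase strictly. Then $\operatorname{Conv}(\sum R_j)=\{U<\infty\}$. ∎

For a lower semicontinuous $Q:\mathbb P^n\to[0,\infty]$, put
$$V_Q=\sup\{\varphi\in\mathcal P:\varphi\le Q\}.$$
This is an envelope, since $\varphi$ can be replaced by $\max(\varphi,0)$. When $Q=0$ on a compact set $K$ and $Q=\infty$ elsewhere, write $V_K$ for $V_Q$. Then
$$\hat K=\{V_K<\infty\}. \tag{2.2}$$
The inclusion $\subset$ follows from (F2). For the other inclusion, use the functions $\max(\ell_P-t,0)$ with real $t\ge\sup_K\ell_P$. In particular, every projective hull other than $\mathbb P^n$ is a convergence set.

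**Lemma 2.** *If $V_Q(x)<\infty$, there is a probability measure $\mu$ with $c(x,\mu)+\int Q\,d\mu\le V_Q(x)$.*

*Proof.* Put $a=V_Q(x)$ and consider the convex set
$$W=\{\varphi-\varphi(x)+a-h:\ \varphi\in\mathcal P,\ h\in C(\mathbb P^n,\mathbb R),\ h\le Q\}.$$
It contains no strictly negative function. Otherwise, for some $\varepsilon>0$, the function $\varphi-\varphi(x)+a+\varepsilon\in\mathcal P$ would be at most $Q$ and would take the value $a+\varepsilon$ at $x$.

Separate $W$ from the open convex cone of strictly negative continuous functions. The Hahn–Banach and Riesz theorems give a probability measure $\mu$ with $\int w\,d\mu\ge0$ for all $w\in W$. Thus
$$\varphi(x)-\int\varphi\,d\mu+\int h\,d\mu\le a .$$
Take the supremum over $\varphi$ and $h$, using that $Q$ is an increasing limit of continuous functions. ∎

**Lemma 3.** *If $\mu\in J_x$ and $F$ is a Borel set with $\mu(F)>0$, then $x\in F^*$.*

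*Proof.* By (F1) and monotone convergence, $\psi(x)\le c(x,\mu)+\int\psi\,d\mu$ for every $\omega$-psh $\psi$. Such a $\psi$ is bounded above, so the integral is $-\infty$ if $\psi=-\infty$ on $F$. ∎

Lemmas 2 and 3 also give the known inclusion $\hat K\subset K^*$.

## 3. Proofs of Theorems A and B

**Proof of Theorem A.** (1)⇒(2). Write $E=\{U<\infty\}$ with $U$ an envelope, and put $K_j=\{U\le j\}$. Then $U\le1+\sum_{j\geq1}\mathbf 1_{\mathbb P^n\setminus K_j}$. If the series in (2) converges for some $\mu\in J_x$, then (2.1) gives $x\in E$.

(2)⇒(3). Take $Q=\sum_j\mathbf 1_{\mathbb P^n\setminus K_j}$.

(3)⇒(1). On $E$ we have $V_Q\le Q<\infty$. Off $E$, Lemma 2 gives $V_Q=\infty$. Apply Lemma 1. ∎

To recover the Chen–Ma theorem, let $E=\bigcup K_j^*$ with $K_j$ compact and pluripolar. Each $K_j^*$ is a pluripolar $F_\sigma$ set [CM, Theorem 3.4], and $K_j^{**}=K_j^*$. Lemma 3 gives $\mu(E)=0$ whenever $x\notin E$ and $\mu\in J_x$. So (2) holds for every compact exhaustion of $E$, with all terms equal to $1$.

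**Proof of Theorem B(1).** The sets $E_j$ are pluripolar, so $E\ne\mathbb P^n$. Write $E_j=\{U_j<\infty\}$ with envelopes $U_j$, and put $Q=\inf_j(U_j+j)$. Each set
$$\{Q\le t\}=\bigcup_{j\le t}\{U_j\le t-j\}$$
is closed, and $\{Q<\infty\}=E$.

Suppose that $x\notin E$, $\mu\in J_x$ and $\int Q\,d\mu<\infty$. Then $\mu(E)=1$. By Lemma 3 and the hypothesis, exactly one of the sets $E_j$, say $E_k$, has positive measure. Hence $Q=U_k+k$ almost everywhere. Now (2.1) gives $U_k(x)<\infty$, a contradiction. So condition (3) of Theorem A holds.

The last assertion follows because each $K_j^*$ is a convergence set equal to its own pluripolar hull. ∎

**Proof of Theorem B(2).** Suppose $E=\{U<\infty\}$ for an envelope $U$, and put $K_j=\{U\le j\}$. Then $U\le j+V_{K_j}$, so $K_j\subset \hat K_j\subset E$. This proves (N).

Conversely, assume (N) and put $L_j=\{V_{K_j}\le j\}$. These compact sets increase to $E$. Since $V_{K_j}\le j+V_{L_j}$, we have $\hat L_j\subset E$. By the $G_\delta$ hypothesis, there are increasing compact sets $F_j$, disjoint from $E$, whose union contains $E^*\setminus E$.

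The function $c$ is jointly lower semicontinuous when measures carry the weak* topology. Therefore
$$\mathcal M_j=\{\mu:\ c(x,\mu)\le j\text{ for some }x\in F_j\}$$
is compact. No $\mu\in\mathcal M_j$ is carried by $L_j$, since otherwise (2.1) would put a point of $F_j$ in $\hat L_j$. The lower semicontinuous function $\mu\mapsto\mu(\mathbb P^n\setminus L_j)$ thus has a lower bound $\delta_j\in(0,1]$ on $\mathcal M_j$. Put
$$Q=\sum_j\delta_j^{-1}\mathbf 1_{\mathbb P^n\setminus L_j}.$$
This function is lower semicontinuous and is finite exactly on $E$.

Let $x\notin E$ and $\mu\in J_x$. If $x\notin E^*$, then $\mu(E)=0$ by Lemma 3. If $x\in E^*$, then $\mu\in\mathcal M_j$ for all large $j$. In both cases $\int Q\,d\mu=\infty$, and Theorem A applies. ∎

**Example.** Every set in the Chen–Ma theorem satisfies $E=E^*$ [CM, Proposition 2.5]. The disc $\{[1:z:e^z]:|z|\le1\}$ equals its projective hull [HL, Theorem 9.2]. By Theorem B(1), its union $E$ with any countable family of lines is a convergence set. Here $E^*$ contains the whole graph of $e^z$, while $E$ contains only countably many points of the graph outside the disc. So Theorem B(1) is strictly stronger than the Chen–Ma theorem.

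## 4. A solenoid in $\mathbb P^2$

We now take $n=2$. The plan is to map a compact space made of infinite cylinders into $\mathbb P^2$. Upper bounds on discs that occur often enough towards both ends of a cylinder will propagate to its middle (§5). Discs that leave one end free will not have this effect (Proposition 5).

### 4.1. An extension lemma

**Lemma 4.** *Let $f:S\to\mathbb P^2$ be a holomorphic immersion of a compact connected Riemann surface, with $f^{-1}(f(t))=\{t\}$ for some $t$. Let $v\in C^\infty(S)$ satisfy $f^*\omega+dd^cv>0$. If $B\subset\mathbb P^2$ is compact and $v>M$ on $f^{-1}(B)$, there is $\varphi\in\mathcal P$ with $\varphi\circ f<v$ on $S$ and $\varphi>M$ on $B$.*

*Proof.* The image $X=f(S)$ is an algebraic curve $\{P=0\}$, with $P$ irreducible of some degree $d$. The hypothesis on $t$ shows that $f$ has degree one onto $X$, so $f$ is biholomorphic over the regular part of $X$.

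By compactness and finite maxima, it suffices to treat $B=\{y\}$. If $y\notin X$, take $\varphi=\max(\ell_P+C,\min v-1)$ with $C$ large.

Suppose $y\in X$. Let $X_0$ be the finite set consisting of $y$ and the singular points of $X$. For $a\in X_0$ choose $c_a<\min_{f^{-1}(a)}v$, with $c_y>M$. Around the points $s\in f^{-1}(X_0)$ choose disjoint closed coordinate discs $O_s$ on which $v>c_{f(s)}$. Choose $\psi\le-1$ that is smooth off these points and, near each of them, equals the logarithm of the modulus of a centred coordinate.

For small $\varepsilon>0$, the function $v_1=v+\varepsilon\psi$ satisfies $f^*\omega+dd^cv_1>0$ off its poles, and $v_1>c_{f(s)}$ on $\partial O_s$. On each $O_s$, replace $v_1$ by a regularized maximum of $v_1$ and $c_{f(s)}$, with a small regularization parameter. Since $f^*\omega>0$, we obtain $w\in C^\infty(S)$ with
$$w<v,\qquad f^*\omega+dd^cw>0,\qquad w=c_{f(s)}\text{ near each }s\in f^{-1}(X_0).$$
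By a partition of unity, $w=h\circ f$ for some $h\in C^\infty(\mathbb P^2)$ that equals $c_a$ near each $a\in X_0$.

Put $\rho=|P(z)|^2/|z|^{2d}$. At points of $X$ the form $dd^c\rho$ is semipositive, and at regular points its kernel is the tangent line to $X$. The form $\omega+dd^ch$ is positive on these tangent lines and equals $\omega$ near $X_0$. By compactness, for large $C$ we have $\omega+dd^c(h+C\rho)>0$ at all points of $X$, hence on an open neighbourhood $O$ of $X$.

Choose $C'$ with $\ell_P+C'>h+C\rho$ on $\mathbb P^2\setminus O$. Then
$$\varphi=\max(h+C\rho,\ \ell_P+C')$$
belongs to $\mathcal P$. It satisfies $\varphi\circ f=w<v$ and $\varphi(y)=c_y>M$. ∎

### 4.2. The solenoid

Let
$$G=\varprojlim\mathbb Z/k!\,\mathbb Z=\prod_{p\text{ prime}}\mathbb Z_p ,$$
with $\mathbb Z$ embedded diagonally. Write $g_p$ for the $p$-adic component of $g\in G$. Put
$$Y=\mathbb C/i\mathbb Z,\qquad S_k=\mathbb C/(k!\,\mathbb Z+i\mathbb Z),\qquad \Sigma=\varprojlim S_k ,$$
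with projections $\pi_k:\Sigma\to S_k$. Fix a metric on the compact space $\Sigma$. The diameters of the fibres of $\pi_k$ tend uniformly to $0$. On the cylinder $Y$ we write $\xi=\operatorname{Re}\zeta$.

For $\zeta\in Y$ and $g\in G$, define $[\zeta,g]\in\Sigma$ by $\pi_k[\zeta,g]=\zeta+(g\bmod k!)$. This is a continuous surjection $Y\times G\to\Sigma$. Its only identifications are
$$[\zeta+b,g]=[\zeta,g+b],\qquad b\in\mathbb Z .$$

A *small disc* is a closed disc of positive radius contained in $\{|\zeta|\le1/4\}$, regarded as a subset of $Y$. For a small disc $D$ and $A\subset G$, let $[D,A]$ be the image of $D\times A$ in $\Sigma$, and put
$$R(g,A)=\{b\in\mathbb Z:g+b\in A\}.$$
Then $[\zeta,g]\in[D,A]$ if and only if $\zeta\in D+R(g,A)$.

Put $\tau_g=[\frac12,g]$ and $T=\{\tau_g:g\in G\}$. The compact set $T$ misses every $[D,A]$. Finally, let $D_\pm=\{|\zeta\mp\frac18|\le\frac1{16}\}$.

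**Proposition 5.** *There are a continuous map $\Phi:\Sigma\to\mathbb P^2$ and a constant $\Lambda>0$ with the following properties, where $\Phi_g(\zeta)=\Phi[\zeta,g]$.*

- **(a)** *$\Delta(\varphi\circ\Phi_g)\ge-\Lambda$ on $Y$, in the sense of distributions, for all $\varphi\in\mathcal P$ and $g\in G$.*
- **(b)** *$\Phi[D_+,G]$ and $\Phi[D_-,G]$ are disjoint subsets of $\mathbb C^2$.*
- **(c)** *$\Phi^{-1}(\Phi(\tau_g))=\{\tau_g\}$ for every $g\in G$.*
- **(d)** *Let $D$ be a small disc, $A\subset G$ a nonempty closed set, and $K=\Phi[D,A]$. Every point of $\hat K\setminus K$ has the form $\Phi[\zeta,g]$ with $R(g,A)$ unbounded both above and below.*

*Proof.* **Step 1: a space of maps.** Let $f_1=[1:\wp:\wp']$ be the Weierstrass embedding of $S_1$. It sends only $0$ to the line at infinity. In $C(\Sigma,\mathbb P^2)$ with the uniform metric, take the closure of the set of all maps $f\circ\pi_k$, where $k\geq1$ and $f:S_k\to\mathbb P^2$ is holomorphic. Let $\mathcal X$ be a small open ball about $f_1\circ\pi_1$ in this closure. It is a Baire space.

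For $\Phi\in\mathcal X$, each $\Phi_g$ is holomorphic and uniformly close to the periodic immersion $f_1$. Put $\beta=dd^c(\xi^2/2)$, so that $dd^cu=(\Delta u)\beta$. If the ball is small enough, Cauchy's estimates give constants $\lambda,\Lambda>0$ with
$$2\lambda\beta\le\Phi_g^*\omega\le\Lambda\beta\qquad(\Phi\in\mathcal X,\ g\in G). \tag{4.1}$$
Thus (a) holds throughout $\mathcal X$. After shrinking the ball, so does (b).

**Step 2: a dense set.** Call $\Phi\in\mathcal X$ *$k$-good* if $\Phi=f\circ\pi_k$ with $f$ holomorphic and $f^{-1}(f(t))=\{t\}$ for every $t$ in the finite set $\pi_k(T)$. By (4.1), such an $f$ is an immersion. We claim that, for each $k_0$, the maps that are $k$-good for some $k\ge k_0$ are dense in $\mathcal X$.

It suffices to approximate a map $f\circ\pi_k\in\mathcal X$. Increasing $k$, we may assume that $k\ge k_0$ and that $\mathcal L=f^*\mathcal O(1)$ has degree at least $3$. The map $f$ is given by a triple in $H=H^0(S_k,\mathcal L)^3$ without common zeros.

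Fix $t\in\pi_k(T)$. For $s\ne t$, Riemann–Roch on the elliptic curve $S_k$ shows that evaluation $F\mapsto(F(s),F(t))$ maps $H$ onto the space of $3\times2$ matrices. The matrices of rank at most one have codimension two. Hence the analytic set
$$\{(s,F)\in(S_k\setminus\{t\})\times H:\ \operatorname{rank}(F(s),F(t))\le1\}$$
has dimension at most $\dim H-1$, and its projection to $H$ has measure zero. An arbitrarily small perturbation of our triple avoids these finitely many null sets and defines a $k$-good map. This proves the claim.

**Step 3: the choice of $\Phi$.** For each $m\geq1$, consider the set of $\Phi\in\mathcal X$ such that $\Phi(\sigma)\ne\Phi(\tau)$ whenever $\sigma\in\Sigma$, $\tau\in T$ and $\operatorname{dist}(\sigma,\tau)\ge1/m$. It is open by compactness. It contains all $k$-good maps for large $k$, so it is dense. Thus (c) holds on a residual subset of $\mathcal X$.

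Let $\mathcal V\subset C(\Sigma,\mathbb R)$ consist of the functions $w\circ\pi_k$ with $k\geq1$, $w\in C^\infty(S_k)$ and $\Delta w\ge-\lambda$. Choose a countable uniformly dense subset $\mathcal V_0\subset\mathcal V$. Choose also a countable family of closed balls $B\subset\mathbb P^2$ whose interiors form a basis. For $v\in\mathcal V_0$, such a ball $B$, and $M\in\mathbb N$, define
$$\mathcal U=\{\Phi\in\mathcal X:\ \Phi(\{v\le M\})\cap B=\emptyset\},$$
$$\mathcal U'=\{\Phi\in\mathcal X:\ \text{some }\varphi\in\mathcal P\text{ has }\varphi\circ\Phi<v\text{ on }\Sigma\text{ and }\varphi>M\text{ on }B\}.$$
Both sets are open. By (4.1) and Lemma 4, every $k$-good map in $\mathcal U$ lies in $\mathcal U'$ once $k$ is so large that $v$ factors through $S_k$. By Step 2, $\mathcal U\setminus\mathcal U'$ is nowhere dense.

Fix $\Phi$ satisfying (c) and lying outside all these countably many nowhere dense sets. It has the following property.

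> **(∗)** Let $v\in\overline{\mathcal V}$, $M\in\mathbb N$ and $x\in\mathbb P^2$. If $v>M+1$ on the possibly empty set $\Phi^{-1}(x)$, then some $\varphi\in\mathcal P$ satisfies $\varphi\circ\Phi<v+1$ and $\varphi(x)>M$.

Indeed, choose $v'\in\mathcal V_0$ with $\|v-v'\|<1$. The compact set $\Phi(\{v'\le M\})$ misses $x$, so it misses one of our balls $B\ni x$. Thus $\Phi$ lies in the set $\mathcal U$ attached to $(v',B,M)$, and hence in $\mathcal U'$.

**Step 4: proof of (d).** Let $x\notin K$. Suppose that, for every $[\zeta,g]\in\Phi^{-1}(x)$, the set $R(g,A)$ is bounded above or bounded below. We show that $V_K(x)=\infty$.

The set $\pi_k[D,A]$ is a nonempty finite union of disjoint closed discs. Let $w_k$ be the continuous function on $S_k$ that vanishes on these discs and solves $\Delta w_k=-\lambda$ on their complement. The minimum principle gives $w_k\ge0$.

Locally, $w_k+\lambda\xi^2/2$ is harmonic off the discs. At points of the discs it satisfies the sub-mean-value inequality, because $w_k\geq0$ and $w_k$ vanishes there. So $\Delta w_k\ge-\lambda$ on $S_k$. Convolution on the torus now shows that $v_k=w_k\circ\pi_k$ belongs to $\overline{\mathcal V}$. The pullback of $w_k$ to $S_{k+1}$ vanishes on $\pi_{k+1}[D,A]$, so the maximum principle gives $v_k\le v_{k+1}$.

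Let $[\zeta_0,g]\in\Phi^{-1}(x)$. The connected open set
$$\Omega=Y\setminus(D+R(g,A))$$
contains $\zeta_0$ and a half-cylinder. Since $A$ is closed, each integer $b\notin R(g,A)$ satisfies $g+b\notin A+k!\,G$ for large $k$. So on each relatively compact open subset of $\Omega$, the functions $u_k(\zeta)=v_k[\zeta,g]$ eventually satisfy $\Delta u_k=-\lambda$.

Apply Harnack's principle to $u_k+\lambda\xi^2/2$. Either $u_k\to\infty$ throughout $\Omega$, or the limit is a smooth function $u\ge0$ with $\Delta u=-\lambda$. In the second case, $\int_0^1u(\xi+i\eta)\,d\eta$ would be a nonnegative function on a half-line with second derivative $-\lambda$. This is impossible.

Thus $v_k$ increases to $\infty$ at every point of the compact set $\Phi^{-1}(x)$, and hence uniformly on it. Given $M$, apply (∗) to $v_k$ with $k$ large. Since $v_k=0$ on $[D,A]$, we get $\varphi\in\mathcal P$ with $\varphi<1$ on $K$ and $\varphi(x)>M$. Therefore $V_K(x)=\infty$, and $x\notin\hat K$ by (2.2). ∎

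## 5. Propagation along a cylinder

For positive integers $\kappa$ and $L$, a *$(\kappa,L)$-ladder* is a system of integers
$$a_L<\dots<a_1<0<b_1<\dots<b_L,\qquad |a_t|,\ b_t\le(2t)^\kappa .$$

**Lemma 6.** *Given small discs $D',D''$, a number $M\ge0$ and a positive integer $\kappa$, there are $q\in(0,1)$ and $\gamma>0$ with the following property. Let $u\ge0$ be continuous on $Y$ with $\Delta u\ge-\Lambda$. Suppose that, for some $(\kappa,L)$-ladder, $u\le M$ on all the discs $D'+a_t$ and $D''+b_t$. Then $N(r)=\max_{|\xi|\le r}u$ satisfies*
$$N(r)\le\gamma r^{2\kappa}+q^{L-r}N\big((2L)^\kappa\big)\qquad(r=1,\dots,L).$$
*The constants $q$ and $\gamma$ do not depend on $u$, $L$ or the ladder.*

*Proof.* For $D\in\{D',D''\}$, let $h_D$ be the continuous function on $\{|\xi|\le1\}\subset Y$ that is $0$ on $D$, is $1$ on $\{|\xi|=1\}$, and is harmonic elsewhere. By the strong maximum principle, there is $q\in(0,1)$ such that both functions are at most $q$ on the circle $\xi=0$.

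Put $N_t=\max_{a_t\le\xi\le b_t}u$, and let $t<L$. The subharmonic function $u(\zeta+b_t)+\Lambda(\xi^2-1)/2$ is at most $M$ on $D''$ and at most $N_{t+1}$ on $\{|\xi|=1\}$. It is therefore at most $M+N_{t+1}h_{D''}$ on $\{|\xi|\le1\}$. The same argument applies at $a_t$. Hence
$$u\le M+\Lambda/2+qN_{t+1}\qquad\text{on the circles }\xi=a_t\text{ and }\xi=b_t .$$
The maximum principle for $u+\frac\Lambda2(\xi-a_t)(\xi-b_t)$ now gives
$$N_t\le qN_{t+1}+M+\frac\Lambda2+\frac\Lambda8(b_t-a_t)^2\le qN_{t+1}+(M+4^\kappa\Lambda)\,t^{2\kappa}.$$
Iterate from $t=r$ to $t=L-1$, using $r+s\le r(1+s)$. This yields $N_r\le\gamma r^{2\kappa}+q^{L-r}N_L$, where
$$\gamma=(M+4^\kappa\Lambda)\sum_{s\ge0}q^s(1+s)^{2\kappa}.$$
Finally, $N(r)\le N_r$ and $N_L\le N((2L)^\kappa)$. ∎

## 6. Proof of Theorem C

A *portion* of a closed set $A\subset G$ is a set $A\cap(h+dG)$ with $h\in A$ and $d$ a positive integer. Portions form a basis for the topology of $A$. We use two simple observations.

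**(O1)** Let $A$ be nonempty and closed, and let $U$ be an envelope that is finite on $\Phi[D,A]$. Then $U$ is bounded on $\Phi[D',W]$ for some small disc $D'\subset D$ and some portion $W$ of $A$. This is Baire's theorem, applied to the closed sublevel sets of $U(\Phi[\zeta,g])$ in $D\times A$.

**(O2)** Let $p$ be a prime not dividing $m$. Among any $m^2$ consecutive exponents $k\geq0$, at least $m$ satisfy $p^k\equiv1\pmod m$, since the order of $p$ modulo $m$ is at most $m$. Sums of subsets of $m$ such powers represent every residue modulo $m$.

Recall also that the base-$p$ digits of a negative integer, viewed in $\mathbb Z_p$, are eventually equal to $p-1$.

### 6.1. Two compact sets

**Lemma 7.** *There is a nonempty closed set $A\subset G$ such that:*

1. *$R(g,A)$ is bounded below for every $g\in G$;*
2. *every portion of $A$ contains integers $0<b_1<b_2<\cdots$ with $b_t\le(2t)^\kappa$, for some $\kappa$ depending on the portion.*

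*Proof.* Consider finite words $w=d_0d_1\dots d_{r-1}$ in the digits $0,1,2$, with length $|w|=r$ and value $\operatorname{val}(w)=\sum d_k5^k$. Fix an injection $\nu$ from the set of words into $\mathbb N$.

A *child* of $w$ is a word of length $2s$ such that:

- $s>|w|$, and $s$ is an odd multiple of $2^{\nu(w)}$;
- its first half is $w$ followed by zeros;
- its second half consists of $s-1$ arbitrary digits from $\{0,1\}$, followed by the digit $2$.

The length of a child determines its parent. Call a word *admissible* if it is the empty word or one of its descendants. Let $I$ be the set of values of admissible words, let $\bar I$ be its closure in $\mathbb Z_5$, and put
$$A=\{g\in G:g_5\in\bar I\}.$$

(1) Let $I_w$ be the set of values of $w$ and its descendants. If $w'$ is a child of $w$ of length $2s$, then $I_{w'}\subset\operatorname{val}(w)+5^s\mathbb Z_5$. There are only finitely many children of each length. So every point of $\overline{I_w}$ other than $\operatorname{val}(w)$ lies in $\overline{I_{w'}}$ for some child $w'$.

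It follows that the digit string of any $y\in\bar I\setminus I$ is the limit of an infinite chain $w_0=\emptyset,w_1,w_2,\dots$ of successive children. The digits $2$ in this string are exactly the last letters of $w_1,w_2,\dots$. The position of the last letter of $w_j$ determines the prefix $w_{j-1}$. Hence two points of $\bar I\setminus I$ whose digits eventually agree have arbitrarily long common prefixes, and so are equal.

No point of $\bar I$ has a digit $4$. Adding a positive integer to such a point therefore changes only finitely many digits. Consequently every coset of $\mathbb Z$ in $\mathbb Z_5$, other than $\mathbb Z$ itself, meets $\bar I$ at most once. Also, $\bar I$ contains no negative integer. This proves (1).

(2) Write the portion as $W=A\cap(h+5^lmG)$ with $5\nmid m$. Choose an admissible $w$ with $\operatorname{val}(w)\equiv h_5\pmod{5^l}$. Let $s>\max(|w|,l,m^2)$ be an odd multiple of $2^{\nu(w)}$.

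All children of $w$ of length $2s$ have value congruent to $h_5$ modulo $5^l$. By (O2), at least $2^{s-1-m}$ of them also have value congruent to $h$ modulo $m$. So $W$ contains at least $2^{s-1-m}$ integers in $[1,25^s]$.

These values of $s$ form an infinite arithmetic progression. Given $t$, we can therefore choose one with $2^{s-1-m}\ge t$ and $s\le\log_2t+O(1)$. The $t$-th positive integer in $W$ is thus $O(t^5)$, which proves (2). ∎

**Proof of Theorem C(1) for $n=2$.** Put
$$K_+=\Phi[D_+,A],\qquad K_-=\Phi[D_-,-A].$$
By Proposition 5(b), these are disjoint compact subsets of $\mathbb C^2$. Every $R(g,A)$ is bounded below, and every $R(g,-A)=-R(-g,A)$ is bounded above. Proposition 5(d) gives $\hat K_\pm=K_\pm$, so both sets are convergence sets. By Proposition 5(c), the point $x_0=\Phi(\tau_0)$ lies in neither.

Let $U=\sup_{\varphi\in\mathcal F}\varphi$ be any envelope that is finite on $K_+\cup K_-$. By (O1), there are small discs $D',D''$, portions $W_-$ of $-A$ and $W_+$ of $A$, and a constant $M$, such that $U\le M$ on $\Phi[D',W_-]\cup\Phi[D'',W_+]$. By Lemma 7(2), there is a single $\kappa$ such that, for every $L$, some $(\kappa,L)$-ladder has all $a_t\in W_-$ and all $b_t\in W_+$.

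For $\varphi\in\mathcal F$, apply Lemma 6 to $u(\zeta)=\varphi(\Phi[\zeta,0])$ with $r=1$. We get
$$\varphi(x_0)=u(\tfrac12)\le\gamma+q^{L-1}\max_{\mathbb P^2}\varphi .$$
Let $L\to\infty$, and then take the supremum over $\varphi$. This gives $U(x_0)\le\gamma$. By Lemma 1, every convergence set containing $K_+\cup K_-$ contains $x_0$. Hence $K_+\cup K_-$ is not a convergence set. ∎

### 6.2. An increasing union

**Proof of Theorem C(2) for $n=2$.** Let $p_1<p_2<\cdots$ be the primes that are at least $5$. Put
$$Z_j=\{g\in G:\text{ all base-}p_j\text{ digits of }g_{p_j}\text{ lie in }\{0,1,2\}\},$$
$$K_j=\Phi[D_+,Z_1\cup\dots\cup Z_j],\qquad E=\bigcup_j\hat K_j .$$

Suppose that every component $g_{p_j}$ of $g$ is an ordinary integer, possibly depending on $j$. Then $R(g,Z_j)\subset[-g_{p_j},\infty)$, so each $R(g,Z_1\cup\dots\cup Z_j)$ is bounded below. This remains true if an integer is added to $g$. Proposition 5(c) and (d) therefore give
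$$\Phi(\tau_g)\notin E\qquad\text{whenever }g_{p_j}\in\mathbb Z\text{ for all }j. \tag{6.1}$$
In particular $\hat K_j\ne\mathbb P^2$. So each $\hat K_j$ is a convergence set, and each $K_j$ is pluripolar.

Let $U=\sup_{\varphi\in\mathcal F}\varphi$ be any envelope that is finite on $E$. We shall find $g$ as in (6.1) with $U(\Phi(\tau_g))<\infty$. By Lemma 1, this proves that $E$ is not a convergence set.

By (O1), there are small discs $D_j$, portions $W_j$ of $Z_j$, and constants $M_j$ with $U\le M_j$ on $\Phi[D_j,W_j]$.

**Claim.** *For each $j$ there is $\kappa_j$ with the following property. For every $L$ there is an integer $e_j(L)$ such that $R(g,W_j)$ contains a $(\kappa_j,L)$-ladder for every $g\in G$ with $g_{p_j}=e_j(L)$.*

To prove the claim, write $p=p_j$ and $W_j=Z_j\cap(h+p^lmG)$, with $h\in Z_j$ and $p\nmid m$. Put
$$l'=l+m^2,\qquad e_j(L)=\sum_{0\le k<l'+L}p^k .$$
For $1\le t\le L$ with binary expansion $t=\sum_{k<L}t_k2^k$, put $t^\#=\sum_{k<L}t_kp^k$. Then $t^\#$ increases strictly with $t$, and $1\le t^\#\le t^p$.

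Let $g_p=e_j(L)$. For each $t$ and each sign, consider the integers
$$b=\pm p^{l'}t^\#+\sum_{0\le k<l'}\epsilon_kp^k,\qquad \epsilon_k\in\{-1,0,1\}.$$
All digits of $g_p+b$ lie in $\{0,1,2\}$, so $g+b\in Z_j$. Choose the $\epsilon_k$ with $k<l$ so that the first $l$ digits of $g_p+b$ are those of $h_p$. By (O2), we can choose the remaining $\epsilon_k$ so that $g+b\equiv h\pmod m$. Then $g+b\in W_j$.

Call the resulting integers $b_t$ for the plus sign and $a_t$ for the minus sign. Since $|\sum_{k<l'}\epsilon_kp^k|<p^{l'}/2$, they are ordered as in a ladder, and their absolute values are at most $2p^{l'}t^p$. Any $\kappa_j\ge p$ with $2^{\kappa_j}\ge2p^{l'}$ proves the claim.

Let $q_j,\gamma_j$ be the constants of Lemma 6 for $D'=D''=D_j$, $M_j$ and $\kappa_j$. All these constants are now fixed. Put $r_1=1$. Given $r_j$, choose $L_j\ge r_j$ so large that the numbers
$$r_{j+1}=(2L_j)^{\kappa_j},\qquad \delta_j=q_j^{L_j-r_j}$$
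satisfy
$$\delta_j\le\tfrac12,\qquad \delta_j\,\gamma_{j+1}\,r_{j+1}^{2\kappa_{j+1}}\le1. \tag{6.2}$$
This is possible because $\delta_j$ decays exponentially in $L_j$, while $r_{j+1}$ grows polynomially.

Choose $g\in G$ with $g_{p_j}=e_j(L_j)$ for all $j$. For $\varphi\in\mathcal F$, put $N(r)=\max_{|\xi|\le r}\varphi\circ\Phi_g$. The claim and Lemma 6 give
$$N(r_j)\le\gamma_jr_j^{2\kappa_j}+\delta_jN(r_{j+1})\qquad(j\ge1).$$
Iterating and using (6.2), we obtain for every $k$
$$\varphi(\Phi(\tau_g))\le N(1)\le\gamma_1+\sum_{j=1}^{k-1}2^{-(j-1)}+2^{-k}\max_{\mathbb P^2}\varphi .$$
Let $k\to\infty$, and then take the supremum over $\varphi$. This gives $U(\Phi(\tau_g))\le\gamma_1+2$, as required. ∎

### 6.3. Higher dimensions

Embed $\mathbb P^2$ in $\mathbb P^n$ as $\{z_3=\dots=z_n=0\}$. A compact subset of $\mathbb P^2$ has the same projective hull in both spaces. Indeed, the forms $z_3,\dots,z_n$ exclude all points outside $\mathbb P^2$, and homogeneous polynomials restrict and extend. So $K_\pm$ and the sets $\hat K_j$ are convergence sets in $\mathbb P^n$.

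If $K_+\cup K_-$ or $\bigcup\hat K_j$ were $\operatorname{Conv}(f)$ in $\mathbb P^n$, it would also be the convergence set of $f(z_0,z_1,z_2,0,\dots,0)$ in $\mathbb P^2$. We have shown that this is impossible. Theorem C is proved. ∎
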